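\documentclass[12pt,leqno,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate,mathrsfs}
\usepackage{hyperref}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\rO}{\operatorname{O}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\oK}{\overline{K}}
\newcommand{\oF}{\overline{F}}
\newcommand{\ok}{\overline{\kappa}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conjA}{Conjecture A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
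\numberwithin{equation}{section}

\begin{document}

\title[Alperin's lower bound]{A short proof of Alperin's lower bound for the number of $\ell$-regular conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, valid for every prime $\ell$, that a finite group has at least as many $\ell$-regular conjugacy classes as the normalizer of a Sylow $\ell$-subgroup. We keep the counting strategy of OpenAI's proof of the weight conjecture and replace its geometric core by the study of a single derivation.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Alperin's weight conjecture \cite{Al87} expresses the number $l(G)$ of $\ell$-regular conjugacy classes of a finite group $G$ in local terms. Write $z(G)$ for the number of irreducible characters of $G$ of $\ell$-defect zero, and put
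\[ w(G)=\sum_Q z(\N_G(Q)/Q), \]
where $Q$ runs over the $\ell$-subgroups of $G$ up to conjugacy. The conjecture says that $l(G)=w(G)$. The term belonging to a Sylow subgroup $P$ equals $l(\N_G(P))$, which suggests the following bound.

\begin{conjA}[Alperin]
For every finite group $G$, every prime $\ell$ and every Sylow $\ell$-subgroup $P$ of $G$, one has $l(G)\ge l(\N_G(P))$.
\end{conjA}

Malle, Navarro and Tiep \cite{MNT23} reduced this to a condition on simple groups and settled the case $\ell=2$. Their reduction was refined by Feng, Mart\'inez and Rossi \cite{FMR26}. The main theorem of \cite{Fe26} is the case $\ell>5$. Its proof rests on the classification of finite simple groups, the inductive McKay condition \cite{CS26}, basic sets for groups of Lie type, and computer calculations. A preprint of OpenAI \cite{OAI26} proves the blockwise weight conjecture for all primes without the classification, and obtains Conjecture~A as a corollary.

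We give a simpler proof of the following statement, which contains the main theorem of \cite{Fe26}.

\begin{thmB}
For every prime $\ell$ and every finite group $G$ one has $l(G)=w(G)$. In particular, Conjecture~A holds for all primes.
\end{thmB}

As in \cite{OAI26}, this is deduced from a divisibility property. For a finite group $H$, let $T_n(H)$ be the number of tuples $(a,b,u_1,\dots,u_n)$ that generate $H$, satisfy $[a,b]u_1\cdots u_n=1$, and in which every $u_i$ is a non-trivial $\ell$-element.

\begin{thmC}
If $\rO_\ell(H)=1$, then $T_{\ell^m}(H)$ tends to $0$ in $\QQ_\ell$ as $m\to\infty$.
\end{thmC}

The frame of our proof is due to \cite{OAI26}, whose divisibility theorem contains Theorem~C. From there we take the reduction to tuples by means of the chains of Kn\"orr and Robinson \cite{KR89}, the twisted genus one curve with generic marked points and large index, and the plan of excluding Galois orbits of small $\ell$-part by a connectedness argument that produces a normal $\ell$-subgroup. An earlier divisibility theorem for covers of elliptic curves is due to Chen \cite{Ch24}. We reprove the parts of this frame that we need, and use no result of \cite{OAI26} or \cite{Fe26}.

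What is new is the way a small orbit is excluded, which is the hard part of \cite{OAI26}. There one determines the Euler characteristic of the reduction of the cover exactly. This takes a sharp genus estimate for purely inseparable covers of curves over imperfect fields, a spherically complete base field, two comparisons of spaces of sections, and the construction of a flat model which is then brought down to a Noetherian base. None of these steps occurs here. We work over discretely valued fields with the ordinary normalization, and we never compute a genus.

Instead we observe that a cover in a small orbit is defined over a field having an integral derivation that moves only boundedly many branch points. A multiple $\theta$ of this derivation is linear modulo the uniformizer, and the last non-zero coefficient of its characteristic polynomial has boundedly many zeros. By symmetry, deleting boundedly many points cannot disconnect the special fibre. It follows that the functions $v$ with $\theta^iv\to0$ are the invariants of a non-trivial normal $\ell$-subgroup. The idea of splitting a differential module according to the growth of the iterates, and of reading this growth from a cyclic vector, comes from Dwork--Robba \cite{DR77} and Christol--Dwork \cite{CD94}; see \cite[Chap.~6]{Ke10}, and \cite{Xi12} for its relation to wild ramification. We need only an elementary case, which we prove directly. We do not treat the blockwise statement of \cite{OAI26} or the equivariant refinements in \cite{Fe26}.

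Section~\ref{sec:pre} collects standard facts and two elementary lemmas, and Section~\ref{sec:chains} reduces Theorem~B to Theorem~C. In Section~\ref{sec:covers} we pass to covers and show that their special fibres are hard to disconnect. Section~\ref{sec:der} contains the argument with the derivation and completes the proofs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:pre}

\subsection{Notation and standard results}

The prime $\ell$ is fixed, and $s_\ell$ denotes the $\ell$-part of a positive integer $s$. We write $k(G)=|\Irr(G)|$ and $[a,b]=aba^{-1}b^{-1}$, and refer to \cite{Is06} for character theory. Recall that $l(G)=l(G/\rO_\ell(G))$, and that $z(G)=0$ if $\rO_\ell(G)\ne1$.

A derivation of a field of characteristic zero extends uniquely to every algebraic extension, and the extension keeps its name. A finite extension of complete discretely valued fields is \emph{tame} if the residue extension is separable and the ramification index is invertible in the residue field. We use the following classical results.

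\begin{enumerate}[\rm(F1)]
\item Remove $n$ points from a smooth projective curve of genus one over an algebraically closed field of characteristic zero. The fundamental group of the complement is the profinite completion of $\langle a,b,u_1,\dots,u_n\mid [a,b]u_1\cdots u_n=1\rangle$, where $u_i$ generates an inertia group at the $i$-th point \cite[XIII, 2.12]{SGA1}.
\item A rational map from a smooth variety to an abelian variety is a morphism \cite[Thm.~3.1]{Mi86}.
\item An integral scheme that is proper and flat over a complete discrete valuation ring has connected special fibre \cite[\S4.3]{EGA3}.
\item Let $B$ be a normal algebra of finite type over a complete discrete valuation ring with uniformizer $\pi$. Then the $\pi$-adic completion of $B$ is Noetherian and normal \cite[7.8.3]{EGA4}.
\item A tame extension consists of an unramified extension followed by the adjunction of a root of a uniformizer. In mixed characteristic $(0,\ell)$, every finite extension of a complete discretely valued field has $\ell$-power degree over its maximal tame subextension \cite[Chap.~II, \S7 and \S9]{Ne99}.
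\end{enumerate}

\subsection{Two lemmas on operators}

\begin{lem}\label{lem:tame}
Let $T/T_0$ be a tame extension of complete discretely valued fields of characteristic zero, and let $\partial$ be a derivation of $T_0$ preserving its valuation ring.
\begin{enumerate}[\rm(i)]
\item If $T/T_0$ is unramified, then $\partial$ preserves the valuation ring of $T$.
\item If $\partial$ preserves the maximal ideal of $T_0$, then it preserves the valuation ring and the maximal ideal of $T$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i) the valuation ring of $T$ is generated by a root $\alpha$ of a monic integral polynomial $h$ with $h'(\alpha)$ a unit. Then $\partial\alpha=-h^\partial(\alpha)/h'(\alpha)$ is integral, where $h^\partial$ is obtained by applying $\partial$ to the coefficients. For (ii) we may assume by (i) and (F5) that the valuation ring of $T$ is generated by a uniformizer $\varpi$ with $\varpi^e=\pi$, where $\pi$ is a uniformizer of $T_0$ and $e$ is a unit. Then $\partial\varpi/\varpi=\partial\pi/(e\pi)$ is integral.
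\end{proof}

The next lemma is a form of Fitting's lemma. The map $\theta$ need not be linear.

\begin{lem}\label{lem:fitting}
Let $N$ be a $\pi$-adically complete module over a ring containing an element $\pi$. Let $\theta\colon N\to N$ be an additive map commuting with $\pi$, such that $\theta^rN\subseteq\theta^{r+1}N+\pi N$ for some $r$. If $v\in N$ is sent into $\pi N$ by some power of $\theta$, then there is $v'\in v+\pi N$ with $\theta^iv'\to0$ as $i\to\infty$.
\end{lem}

\begin{proof}
By induction, $\theta^rN\subseteq\theta^{r+i}N+\pi N$ for all $i\ge0$. Put $v_1=v$, and suppose that $\theta^iv_s=\pi^sx$ for some $i\ge 0$ and $x\in N$. Choose $y\in N$ with $\theta^rx\equiv\theta^{r+i}y \pmod{\pi N}$ and put $v_{s+1}=v_s-\pi^sy$. Then $\theta^{r+i}v_{s+1}\in\pi^{s+1}N$. The limit $v'$ of the $v_s$ is congruent to $v_s$ modulo $\pi^sN$, so $\theta^iv'\in\pi^sN$ for all large $i$.
\end{proof}

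%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Chains and generating tuples}\label{sec:chains}

This section is a block-free version of the reduction in \cite{OAI26}. The cancellation of chains goes back to \cite{KR89}, and the detection of defect zero by the sum of the $\ell$-elements to Tsushima \cite{Ts71}.

\subsection{Alternating sums}

A \emph{chain} of $G$ is a sequence $C=(1=Q_0<Q_1<\dots<Q_t)$ of $\ell$-subgroups, with $t\ge0$. Put $|C|=t$ and $G_C=\bigcap_i\N_G(Q_i)$. If $t\geq1$, then $1\ne Q_1\unlhd G_C$. For a rational valued invariant $\varphi$ of finite groups and a subgroup $H\le G$, define
\[
\varphi^*(G)=\frac1{|G|}\sum_C(-1)^{|C|}\,|G_C|\,\varphi(G_C),
\qquad
\varepsilon(H)=\sum_{C\colon H\le G_C}(-1)^{|C|}.
\]

\begin{lem}\label{lem:chains}
One has $\varepsilon(H)=0$ whenever $\rO_\ell(H)\ne1$. Moreover, $l^*=k^*$ and $w^*=z^*=z$.
\end{lem}

\begin{proof}
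Let $Q\ne1$ be an $\ell$-subgroup and $C$ a chain with $Q\le G_C$. Let $i$ be maximal with $Q\not\le Q_i$. If $Q_iQ$ occurs in $C$, delete it; otherwise insert it after $Q_i$. This is an involution on the chains with $Q\le G_C$. It changes the parity of $|C|$ and does not change $G_C\cap\N_G(Q)$. Taking $Q=\rO_\ell(H)$ gives the first assertion.

For any finite group $S$, the number of commuting pairs $(a,b)$ in $S$ with $a$ of order divisible by $\ell$ is $|S|(k(S)-l(S))$. Hence $|G|(k-l)^*(G)$ is the sum of $\varepsilon(\langle a,b\rangle)$ over these pairs in $G$. Every term vanishes, so $l^*=k^*$.

Finally, $|S|\,w(S)=\sum_Q|\N_S(Q)|\,z(\N_S(Q)/Q)$, summed over all $\ell$-subgroups $Q$ of $S$. Substitute this, with $S=G_C$, into $w^*(G)$. For each $Q\ne1$ the terms cancel under the involution. The terms with $Q=1$ give $z^*(G)$, and this equals $z(G)$ since $z(G_C)=0$ for $|C|\ge1$.
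\end{proof}

\subsection{Counting tuples}

\begin{lem}\label{lem:limit}
For a finite group $S$ put $t_n(S)=|S|^{-1}\sum_{H\le S}T_n(H)$. Then $(-1)^nt_n(S)$ tends to $k(S)-z(S)$ in $\QQ_\ell$ as $n=\ell^m\to\infty$.
\end{lem}

\begin{proof}
Let $U\in\mathbb CS$ be the sum of all $\ell$-elements, including $1$, and let $c_\chi$ be the scalar by which it acts in $\chi\in\Irr(S)$. Then $|S|t_n(S)$ is the coefficient of $1$ in the central element $(U-1)^n\sum_{a,b}[a,b]$. By Schur's lemma, $\sum_{a,b}[a,b]$ acts in $\chi$ as $(|S|/\chi(1))^2$. This gives Frobenius's formula
\[ (-1)^nt_n(S)=\sum_{\chi\in\Irr(S)}(1-c_\chi)^n. \]
If $\chi$ has defect zero, it vanishes on non-trivial $\ell$-elements \cite[Thm.~8.17]{Is06}, so $c_\chi=1$.

Let $\Psi$ be the class function equal to $|S|/|S|_\ell$ on $\ell$-elements and to $0$ elsewhere. On a nilpotent subgroup it is an integer multiple of the permutation character on the cosets of the Sylow $\ell$-subgroup. By Brauer's characterization of characters \cite[Thm.~8.4]{Is06}, $\Psi$ is a generalized character. Now $c_\chi=[\chi,\Psi]\,|S|_\ell/\chi(1)$. So if $\chi$ has positive defect, then $c_\chi$ is a rational number lying in $\ell\mathbb Z_\ell$, and $(1-c_\chi)^{\ell^m}\to1$.
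\end{proof}

\begin{prop}\label{prop:reduction}
Theorem~C implies Theorem~B.
\end{prop}

\begin{proof}
We have $|G|\,t_n^*(G)=\sum_{H\le G}\varepsilon(H)T_n(H)$. By Lemma~\ref{lem:chains} and Theorem~C, this tends to $0$ as $n=\ell^m\to\infty$. Thus $k^*=z^*$ by Lemma~\ref{lem:limit}, and so $l^*=w^*$ by Lemma~\ref{lem:chains}.

We prove $l(G)=w(G)$ by induction on $|G|$. Put $O=\rO_\ell(G)$. If $O=1$, then $G_C<G$ whenever $|C|\ge1$, and the claim follows from $l^*(G)=w^*(G)$. Suppose $O\ne1$. If an $\ell$-subgroup $Q$ does not contain $O$, then $\N_{QO}(Q)/Q$ is a non-trivial normal $\ell$-subgroup of $\N_G(Q)/Q$, so $Q$ contributes nothing to $w(G)$. Hence $w(G)=w(G/O)=l(G/O)=l(G)$.

Finally, $\N_G(P)/P$ has order prime to $\ell$, so
\[ l(G)=w(G)\ge z(\N_G(P)/P)=l(\N_G(P)/P)=l(\N_G(P)).\qedhere \]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Covers of a marked elliptic curve}\label{sec:covers}

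From now on $H$ is a finite group of order $r$, and $n=\ell^m$ with $m\ge1$.

\subsection{A twisted Galois action}

Lift an ordinary elliptic curve over a finite field of characteristic $\ell$ to an elliptic curve $E$ over the ring of integers $R$ of a finite extension of $\QQ_\ell$. Since $E[n]$ is finite and flat, after enlarging $R$ there is a point $\tau\in E(R)$ of order $n$ whose reduction also has order $n$. Let $\FF_q$ be the residue field of $R$.

Let $K$ be the completion of the function field of $E^n$ at the generic point of the special fibre. It is discretely valued, with residue field $\kappa=\FF_q(E^n)$. Fix an algebraic closure $\oK$, with residue field $\ok$. The $n$ projections give points $x_1,\dots,x_n\in E(K)$ whose reductions are distinct and non-zero. Let $\delta$ be a basis of the invariant vector fields on $E$ over $R$. Acting on the $j$-th factor of $E^n$, it defines an $R$-linear derivation $\partial_j$ of $K$ that preserves the valuation ring and its maximal ideal.

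The automorphism $(y_i)_i\mapsto(y_{i+1}-\tau)_i$ of $E^n$, with indices modulo $n$, has order $n$ and fixes the point $(\tau,2\tau,\dots,n\tau)$. It induces an automorphism $\sigma$ of $K$ with $\sigma(x_i)=x_{i+1}-\tau$. Put $\Gamma=\Gal(\oK/K^\sigma)$. We let $\Gamma$ act on $E(\oK)$ by
\[ \gamma*y=\gamma(y)+j\tau \qquad\text{if }\gamma|_K=\sigma^j. \]
This action permutes the $x_i$, and is the usual one on the normal subgroup $\Gal(\oK/K)$. It comes from a semilinear action on $E$ over the valuation ring of $\oK$. So $\Gamma$ also acts on the field $\oK(E)$ and on the set $E(\ok)$.

\begin{lem}\label{lem:index}
Every $\Gamma$-orbit in $E(\ok)$ has finite length divisible by $n$.
\end{lem}

\begin{proof}
An orbit $\Omega$ is finite, because $\Gal(\oK/K)$ has finite index and finite orbits. The sum of its points is fixed by $\Aut(\ok/\kappa)$. Hence a power of the $q$-Frobenius endomorphism, which fixes $\tau$ and commutes with $\Gamma$, sends this sum to a point $y\in E(\kappa)$. The invariance of $\Omega$ gives $y=\sigma(y)+|\Omega|\tau$. By (F2), $y$ is a morphism $E^n\to E$ over $\FF_q$. Evaluating at $(\tau,2\tau,\dots,n\tau)$ gives $|\Omega|\tau=0$.
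\end{proof}

\subsection{Covers and their models}

Inside a fixed algebraic closure of $\oK(E)$, let $\sC$ be the set of Galois extensions of $\oK(E)$ with group isomorphic to $H$ that are unramified outside the $x_i$ and whose inertia groups over each $x_i$ are non-trivial $\ell$-groups. By (F1),
\begin{equation}\label{equ:count}
T_n(H)=|\Aut(H)|\cdot|\sC|.
\end{equation}
The group $\Gamma$ acts on $\sC$. Fix $\oF\in\sC$ and identify its Galois group with $H$. Let $\Gamma_0$ be its stabilizer, an open subgroup of $\Gamma$, and put
\[ \beta=|\Gamma:\Gamma_0|_\ell. \]
Our aim is to bound $n$ in terms of $\beta$ and $H$ when $\rO_\ell(H)=1$.

\begin{defn}
A \emph{model} of $\oF$ is a finite extension $L\subseteq\oK$ of $K$ together with a subfield $F\subseteq\oF$ that is Galois over $L(E)$ and satisfies $\oF=F\otimes_L\oK$.
\end{defn}

Then $\Gal(F/L(E))=H$, and every finite extension $L'$ of $L$ gives a model $(L',FL')$.

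\begin{lem}\label{lem:model}
There is a model with $[L:K]_\ell\le\beta\,|\Aut(H)|$.
\end{lem}

\begin{proof}
Let $L_1$ be the fixed field of $\Gamma_0\cap\Gal(\oK/K)$. As $\Gal(\oK/K)$ is normal in $\Gamma$, the degree $[L_1:K]$ divides $|\Gamma:\Gamma_0|$. The extension $\oF/L_1(E)$ is Galois. Its group permutes the places over the origin of $E$, and $H$ permutes them simply transitively. So the stabilizer $\Delta$ of one such place is a complement to $H$, and $\Delta\cong\Gal(\oK/L_1)$. The centralizer $\Delta_0$ of $H$ in $\Delta$ has index dividing $|\Aut(H)|$. Take for $L$ and $F$ the fixed fields of $\Delta_0$ in $\oK$ and $\oF$.
\end{proof}

\subsection{Connectedness of the special fibre}

Given a model, let $\cO$ be the valuation ring of $L$, with uniformizer $\pi$ and residue field $\lambda$. Put $X=E\times_R\Spec\cO$, with special fibre $E_\lambda$. Let $f\colon Y\to X$ be the normalization of $X$ in $F$, a finite morphism, and let $Z$ be the special fibre of $Y$. By (F3), $Z$ is connected. Its irreducible components are curves mapping onto $E_\lambda$, so there are at most $r$ of them. The \emph{size} of a finite closed subset of $E_\lambda$ is its number of $\ok$-points.

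\begin{prop}\label{prop:connected}
Suppose that for some model there is a closed subset $\Sigma\subseteq E_\lambda$ of size at most $s$ such that $Z\setminus f^{-1}(\Sigma)$ is disconnected. Then $n\le2^rs\beta$.
\end{prop}

\begin{proof}
The hypothesis survives a finite extension of $L$, because the new special fibre maps onto the old one. Let $\Pi$ be the group of automorphisms of $\oF$ that act on $\oK(E)$ as an element of $\Gamma_0$. It maps onto $\Gamma_0$ and contains $\Gal(\oF/F)\cong\Gal(\oK/L)$ with finite index. The compositum of the finitely many $\Pi$-conjugates of $F$ is therefore of the form $FL'$ with $L'/L$ finite. So we may assume that $\Pi$ preserves $F$. It then acts on $Z$, compatibly with the action of $\Gamma_0$ on $E_\lambda$.

For each partition of the irreducible components of $Z$ into two non-empty families, consider the set of points of $E_\lambda$ over which the two families meet. It is non-empty, as $Z$ is connected. By hypothesis at least one of these sets has size at most $s$. The union of all those of size at most $s$ is thus non-empty, $\Gamma_0$-stable, and of size at most $2^rs$.

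On the other hand, for $y\in E(\ok)$, Lemma~\ref{lem:index} shows that $n$ divides $|\Gamma:\Gamma_0\cap\Gamma_y|=|\Gamma:\Gamma_0|\cdot|\Gamma_0*y|$. So every $\Gamma_0$-orbit in $E(\ok)$ has at least $n/\beta$ points.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Derivations and normal $\ell$-subgroups}\label{sec:der}

Put $d=\beta\,|\Aut(H)|+2$ and assume that $d\le n$. Take a model as in Lemma~\ref{lem:model}, so that $[L:K]_\ell\le d-2$.

\subsection{Moving few branch points}

\begin{lem}\label{lem:der}
There are $a_1,\dots,a_d\in\cO$, at least one of them a unit, such that $\partial=\sum_{j=1}^d a_j\partial_j$ satisfies $\partial\cO\subseteq\cO$ and $\partial\pi=0$.
\end{lem}

\begin{proof}
Let $\cO_T$ be the valuation ring of the maximal tame subextension of $L/K$. Each $\partial_j$ preserves $\cO_T$ by Lemma~\ref{lem:tame}. By (F5), $\cO$ has an $\cO_T$-basis with at most $d-2$ elements. To require that $\partial$ kill this basis and $\pi$ is to impose at most $d-1$ homogeneous linear conditions on $(a_1,\dots,a_d)\in L^d$. Take a non-zero solution and scale it so that all $a_j$ are integral and one is a unit. Then $\partial\cO_T\subseteq\cO$, and hence $\partial\cO\subseteq\cO$.
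\end{proof}

The conclusion of Lemma~\ref{lem:der} persists if we replace $L$ by $L(\pi^{1/i})$ and $\pi$ by $\pi^{1/i}$, since the new valuation ring is $\cO[\pi^{1/i}]$.

Extend $\partial$ to $\cO_X$ by letting it kill the functions on $E$ defined over $R$. It then extends to $F_0=L(E)$ and to $F$, where it commutes with $H$ by uniqueness. Regard the $x_j$ as disjoint sections of $X$. Put $D=x_1+\dots+x_d$, and $a_j=0$ for $j>d$.

If $t_0$ is a local equation of the zero section of $E$ over $R$, then $\delta t_0$ is a unit near that section. The function $t_j(y)=t_0(y-x_j)$ is a local equation of the section $x_j$, and by the invariance of $\delta$,
\begin{equation}\label{equ:move}
\partial t_j=a_j\cdot(\text{a unit near the section }x_j).
\end{equation}

\subsection{Lattices}

Let $V$ be the local ring of $X$ at the generic point of $E_\lambda$. It is a discrete valuation ring of $F_0$ with uniformizer $\pi$. A \emph{lattice} is a finitely generated $V$-submodule $M$ of $F$ that spans $F$ over $F_0$.

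To a lattice $M$ we attach the subsheaf $\cM$ of $(f_*\cO_Y)[1/\pi]$ consisting of the sections whose germ at the generic point of $E_\lambda$ lies in $M$. It is quasi-coherent and lies between $\pi^sf_*\cO_Y$ and $\pi^{-s}f_*\cO_Y$ for large $s$, so it is coherent. The sheaf $\cM/\pi\cM$ on $E_\lambda$ embeds in its generic stalk $M/\pi M$. It is therefore a vector bundle of rank $r$.

\begin{lem}\label{lem:pole}
Let $M$ be a lattice.
\begin{enumerate}[\rm(i)]
\item If $c\in\cO$ and $c\,\partial M\subseteq M$, then $c\,\partial\cM\subseteq\cM(D)$.
\item $M$ is not stable under $\partial$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The required condition at the generic point of $E_\lambda$ is the hypothesis. At a closed point $x$ of the generic fibre $E_L$ we apply Lemma~\ref{lem:tame} to the completions. The residue characteristic there is zero, so all extensions are tame. If $x$ is none of the $x_j$, then $F$ is unramified over $x$ and the first part of the lemma applies to $\partial$. If $x=x_j$ with $j>d$, then $\partial t_j=0$ and the second part applies to $\partial$. If $x=x_j$ with $j\le d$, then the second part applies to $t_j\partial$.

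(ii) Suppose that $\partial M\subseteq M$. Choose $j$ with $a_j$ a unit, write $t=t_j$, and let $\xi$ be the closed point of the section $x_j$. By (i), $t\partial$ induces an $\cO$-linear endomorphism of the finitely generated $\cO$-module $\cM_\xi/t\cM_\xi$. Its eigenvalues on $(\cM_\xi/t\cM_\xi)[1/\pi]$ are thus integral over $\cO$. This $L$-space is $S/tS$, where $S$ is the integral closure in $F$ of the local ring of $E_L$ at $x_j$.

Let $\fm$ be a maximal ideal of $S$. Its ramification index $e$ is divisible by $\ell$. In particular $e\ge2$, so $\fm/\fm^2$ is a subquotient of $S/tS$. As seen in (i), $t\partial$ preserves $\fm$. The derivation it induces on $S/\fm$ vanishes on $L$, hence is zero. Write $t=u\varpi^e$ with $u$ a unit and $\varpi$ a uniformizer of $S_\fm$. Then
\[ \partial t=\frac{t\partial u}{u}+e\,\frac{t\partial\varpi}{\varpi}\equiv e\,\frac{t\partial\varpi}{\varpi}\pmod{\fm S_\fm}. \]
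So $t\partial$ acts on $\fm/\fm^2$ as the scalar $(\partial t)(x_j)/e$. The numerator is a unit of $\cO$ by \eqref{equ:move}, so this scalar is not integral, a contradiction.
\end{proof}

If $c$ is a positive power of $\pi$, then $\theta=c\,\partial$ maps $\cO_X$ into $\pi\cO_X$. So for a $\theta$-stable lattice $M$, the induced endomorphism $\overline\theta$ of $M/\pi M$ is linear over $V/\pi V=\lambda(E)$.

\begin{lem}\label{lem:rescale}
After replacing $L$ by $L(\pi^{1/r!})$, there are a positive power $c$ of the uniformizer and a lattice $M$ stable under $\theta=c\,\partial$ such that $\overline\theta$ is not nilpotent on $M/\pi M$.
\end{lem}

\begin{proof}
For each $v$ in a fixed $F_0$-basis of $F$, take the shortest relation
\[ \partial^{h}v+g_1\partial^{h-1}v+\dots+g_hv=0\qquad(g_i\in F_0), \]
so that $h\le r$. Let $\mu$ be the minimum of $\operatorname{ord}_V(g_i)/i$ over all $v$ and $i$. If $\mu\ge0$, then the elements $\partial^iv$ span a $\partial$-stable lattice, contrary to Lemma~\ref{lem:pole}(ii). So $\mu<0$. After the stated extension, $c=\pi^{-\mu}$ is a positive power of the new uniformizer, which we again call $\pi$. Since $\partial c=0$, the relations become
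\[ \theta^{h}v+cg_1\theta^{h-1}v+\dots+c^hg_hv=0. \]
All their coefficients lie in $V$, and for some $v=v_0$ one of the $c^ig_i$ is a unit.

The free $V$-module $M_v$ with basis $v,\theta v,\dots,\theta^{h-1}v$ is $\theta$-stable, and $\theta$ acts on $M_v/\pi M_v$ by a companion matrix. For $v=v_0$ this matrix is not nilpotent, so $\theta^iv_0$ does not tend to $0$. Put $M=\sum_vM_v$. If $\overline\theta$ were nilpotent on $M/\pi M$, then $\theta^iv_0$ would tend to $0$.
\end{proof}

\subsection{The normal subgroup}

Keep the model, the derivation $\theta$ and the lattice $M$ of Lemma~\ref{lem:rescale}.

\begin{prop}\label{prop:normal}
There is a closed subset $\Sigma\subseteq E_\lambda$ of size at most $(r+1)d$ such that, if $Z\setminus f^{-1}(\Sigma)$ is connected, then $\rO_\ell(H)\ne1$.
\end{prop}

\begin{proof}
\emph{Step 1: the set $\Sigma$.}
Write the characteristic polynomial of $\overline\theta$ as
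\[ T^{r-\nu}(T^\nu+\dots+g),\qquad 1\le\nu\le r,\quad 0\ne g\in\lambda(E). \]
By Lemma~\ref{lem:pole}(i), $\overline\theta$ maps the vector bundle $\cM/\pi\cM$ into its twist by the special fibre $\overline D$ of $D$. So all the coefficients are regular outside $\overline D$, and the poles of $g$ are bounded by $\nu\overline D$. Hence $g$ has at most $rd$ zeros. Let $\Sigma$ consist of these zeros and the $d$ points of $\overline D$.

The scheme $X\setminus D$ is affine, as $D$ is ample. Inverting a lift of $g$ on it gives an affine open subscheme $\Spec A^\circ$ of $X$ with special fibre $E_\lambda\setminus\Sigma$. Let $A$, $B$ and $N$ be the $\pi$-adic completions of $A^\circ$ and of the modules of sections of $f_*\cO_Y$ and $\cM$ over $\Spec A^\circ$. Let $\widehat V$, $\widehat F_0$ and $\widehat M$ be the completions of $V$, $F_0$ and $M$. The maps $A\to\widehat V$ and $N\to\widehat M$ are injective, since they are injective modulo $\pi$. Put
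\[ \Phi=F\otimes_{F_0}\Frac(A)\ \subseteq\ \widehat F=F\otimes_{F_0}\widehat F_0=\widehat M[1/\pi]. \]
Then $N\subseteq\Phi$, and $\Phi=B\otimes_A\Frac(A)$. The derivation $\theta$ extends continuously to $\widehat F$ and preserves $N$ and $\widehat M$.

\smallskip
\emph{Step 2: a subalgebra.}
Put
\[ W=\{v\in\widehat F\mid\theta^iv\to0\text{ as }i\to\infty\}. \]
This set is $H$-stable, contains $\widehat F_0$, and is closed under sums. It is closed under products because $\theta^i(vv')=\sum_j\binom ij\theta^jv\cdot\theta^{i-j}v'$. So $W$ is an $\widehat F_0$-subalgebra of $\widehat F$. We claim that
\begin{equation}\label{equ:span}
\dim_{\widehat F_0}W=r-\nu,\quad\text{and }W\text{ is spanned by }W\cap N.
\end{equation}

The image of $W\cap\widehat M$ in $M/\pi M$ has dimension $\dim W$ and lies in the generalized kernel of $\overline\theta$, which has dimension $r-\nu$. So $\dim W\le r-\nu$.

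Conversely, $g$ is a unit of $A/\pi A$, so the Cayley--Hamilton theorem gives $\theta^rN\subseteq\theta^{r+1}N+\pi N$. Since $M/\pi M$ is a localization of $N/\pi N$, the generalized kernel has a basis consisting of elements of $N/\pi N$. By Lemma~\ref{lem:fitting} these lift to $r-\nu$ elements of $W\cap N$. The lifts are linearly independent over $\widehat F_0$, as their reductions are independent. This proves \eqref{equ:span}.

\smallskip
\emph{Step 3: a normal subgroup.}
Suppose that $Z\setminus f^{-1}(\Sigma)=\Spec B/\pi B$ is connected. Then $\Spec B$ is connected, and $B$ is a domain by (F4). Hence $\Phi$ is a field, Galois over $\Frac(A)$ with group $H$. The $H$-stable subalgebra $W\cap\Phi$ is an intermediate field, so it equals $\Phi^Q$ for a normal subgroup $Q$ of $H$. By \eqref{equ:span} it spans $W$, whence $W=\widehat F^{\,Q}$. As $\nu\ge1$, we have $Q\ne1$.

It remains to see that $Q$ is an $\ell$-group. The algebra $\widehat F$ is a product of fields. Let $F_1$ be one of them, so that the stabilizer of $F_1$ in $H$ is $\Gal(F_1/\widehat F_0)$. Let $T_1$ be the maximal tame subextension of $F_1/\widehat F_0$. The derivation $\partial$ kills idempotents and so preserves $F_1$. It preserves $\widehat V$ and kills $\pi$, so by Lemma~\ref{lem:tame}(ii) it preserves the valuation ring of $T_1$. Therefore $\theta^i=c^i\partial^i$ tends to $0$ on $T_1$. Thus $T_1$, placed in the factor $F_1$, is contained in $W=\widehat F^{\,Q}$. It follows that $Q$ stabilizes $F_1$ and lies in $\Gal(F_1/T_1)$, which is an $\ell$-group by (F5).
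\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorems~B and~C]
Assume that $\rO_\ell(H)=1$, and let $\beta$ be the $\ell$-part of the length of any $\Gamma$-orbit in $\sC$. We claim that
\[ \ell^m=n\le2^r(r+1)\,\beta\,\bigl(\beta\,|\Aut(H)|+2\bigr). \]
This is clear if $d=\beta\,|\Aut(H)|+2$ exceeds $n$. Otherwise Proposition~\ref{prop:normal} gives a set $\Sigma$ of size at most $(r+1)d$ for which $Z\setminus f^{-1}(\Sigma)$ is disconnected, and the claim follows from Proposition~\ref{prop:connected}.

Hence any given power of $\ell$ divides the length of every orbit once $m$ is large enough. It then divides $|\sC|$, and so $T_{\ell^m}(H)$ by \eqref{equ:count}. This proves Theorem~C, and Theorem~B follows by Proposition~\ref{prop:reduction}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
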